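\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pair}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{An elementary proof of the hyperplane bound for $S_n$-orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n \geq 3$ and let $v \in \RR^n$ have distinct coordinates. Pawlowski proved
the conjecture of Huang, McKinnon, and Satriano that at most
$2\lfloor n/2 \rfloor (n-2)!$ rearrangements of $v$ lie on any one linear
hyperplane, apart from $\sum_i x_i = 0$. We give a short, self-contained proof
by induction and double counting.
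\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ permute the coordinates of $\RR^n$, so that
$(\sigma v)_i = v_{\sigma^{-1}(i)}$. For $v, w \in \RR^n$, write $\pair(v,w)$
for the number of $\sigma \in S_n$ with $w \cdot \sigma v = 0$. When $v$ has
distinct coordinates and $w \neq 0$, this counts the points of the orbit $S_n v$
on the hyperplane $w^\perp$. If $v$ is orthogonal to $\one = (1,\ldots,1)$, then
$\one^\perp$ contains the whole orbit. Otherwise, the following sharp bound holds.

\begin{thm}[Pawlowski \cite{Paw}] \label{thm:main}
Let $n \geq 3$. As $w$ ranges over the nonzero vectors of $\RR^n$, and $v$ over
the vectors with distinct coordinates and $v \cdot \one \neq 0$,
\[
\max_{v,w} \pair(v,w) = 2\lfloor \tfrac n2 \rfloor (n-2)! =
\begin{cases}
(n-1)! & \text{if $n$ is odd,}\\
n(n-2)! & \text{if $n$ is even.}
\end{cases}
\]
\end{thm}

Huang, McKinnon, and Satriano \cite{HMS} conjectured this formula. They also
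found extremal examples, reduced even $n$ to odd $n$, and settled the cases in
which $n$ or $n-1$ is prime. Pawlowski's proof \cite{Paw} applies the Sperner
property of Bruhat order, which Stanley \cite{Sta} derived from the hard
Lefschetz theorem, to pass to the coefficients of $q$-binomials. These are then
estimated using congruences modulo $q^n-1$, Sylvester's unimodality theorem, and
a computer check for $n < 594$. Kong and Zeng \cite{KZ} later gave a shorter
argument, by monodromy and B\'ezout's theorem, under the extra hypothesis that
$\prod_i (z-v_i)$ has $n-1$ distinct critical values. The proof below covers
every $v$, and needs neither outside theorems nor machine computation.

Our starting point is Pawlowski's observation that the permutations being counted
split into antichains in Bruhat order. We need it only for the order on
$k$-element subsets of $\{1,\ldots,n\}$. The new step is
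Lemma~\ref{lem:width}, a direct proof that for odd $n$ and $0<k<n$ such an
antichain has at most $\frac1n \binom nk$ members. The members containing both or
neither of $1$ and $n$ are bounded by induction on $n$, and those containing at
least one of them by counting incidences with an explicit family of chains. A
linear combination of these bounds gives the lemma. Counting incidences with
chains goes back to Lubell \cite{Lub}, and the idea of removing the boundary of
this poset and recursing is in the spirit of the chain decompositions of
Lindstr\"om \cite{Lin} and West \cite{West} for $k=3$ and $k=4$.

\section{Proof of Theorem~\ref{thm:main}}

Write $[n] = \{1,\ldots,n\}$, and let $\binom{[n]}{k}$ be the set of its
$k$-element subsets.

\begin{definition}
If $A \in \binom{[n]}{k}$, $a \in A$, $b \in [n] \setminus A$, and $a<b$, the
\emph{move} $a \to b$ turns $A$ into $(A \setminus \{a\}) \cup \{b\}$. In the
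\emph{Bruhat order} on $\binom{[n]}{k}$, we have $A < A'$ when a nonempty sequence
of moves turns $A$ into $A'$. Let $W(n,k)$ be the largest size of an
\emph{antichain} in this order, that is, of a family of pairwise incomparable sets.
\end{definition}

Taking complements reverses moves, so $W(n,k) = W(n,n-k)$. Also, the moves
$a \to a+1$ already generate the order. This follows by induction on $b-a$: a move
$a \to b$ with $b>a+1$ is $a \to a+1$ followed by $a+1 \to b$ if $a+1 \notin A$,
and is the same two moves in the opposite order if $a+1 \in A$.

\begin{example} \label{ex:small}
The poset $\binom{[n]}{1}$ is a chain, so $W(n,1)=1$. In $\binom{[4]}{2}$ the only
incomparable sets are $\{1,4\}$ and $\{2,3\}$, so $W(4,2)=2$.
\end{example}

It will be convenient to allow affine hyperplanes. For $c \in \RR$, put
\[
\pair_c(v,w) = \#\Bigl\{\sigma \in S_n : \sum_{i=1}^n w_i v_{\sigma(i)} = c\Bigr\}.
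\]
Replacing $\sigma$ by $\sigma^{-1}$ shows that $\pair_0(v,w) = \pair(v,w)$. The
next lemma is a two-block form of the reduction to antichains in \cite{Paw}.

\begin{lemma} \label{lem:reduction}
Suppose that $v \in \RR^n$ has distinct coordinates and that
$w \in \RR^n \setminus \RR\one$. Then there is a $k$ with $0<k<n$ such that
$\pair_c(v,w) \leq k!\,(n-k)!\,W(n,k)$ for all $c \in \RR$.
\end{lemma}

\begin{proof}
Rearranging $v$ or $w$ does not change $\pair_c(v,w)$, so assume
$v_1 < \cdots < v_n$ and $w_1 \geq \cdots \geq w_n$. Choose $k$ with
$w_k > w_{k+1}$, and set $f(\sigma) = \sum_i w_i v_{\sigma(i)}$. Divide $S_n$ into
$k!\,(n-k)!$ classes according to the relative order of
$\sigma(1),\ldots,\sigma(k)$ and the relative order of
$\sigma(k+1),\ldots,\sigma(n)$. The map
$\sigma \mapsto A = \{\sigma(1),\ldots,\sigma(k)\}$ is a bijection from each class
to $\binom{[n]}{k}$.

Fix a class, and consider a move $a \to a+1$ applied to $A$. Then $a = \sigma(i)$
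and $a+1 = \sigma(j)$ with $i \leq k < j$. Exchanging these two consecutive values
in $\sigma$ affects neither relative order, so it gives the member of the class
that corresponds to the new set. The exchange increases $f$ by
\[
(w_i - w_j)(v_{a+1} - v_a) > 0.
\]
Thus $f$, viewed as a function on $\binom{[n]}{k}$, is strictly increasing. The
solutions of $f = c$ in each class therefore form an antichain.
\end{proof}

\begin{lemma} \label{lem:width}
If $n$ is odd and $0<k<n$, then $W(n,k) \leq \frac1n \binom nk$.
\end{lemma}

\begin{proof}
We induct on $n$. Put $\ell = n-k$. Since $n$ is odd and $W(n,k) = W(n,\ell)$, we
may assume $k \leq \ell-1$. The case $k=1$ is Example~\ref{ex:small}, and it
covers $n=3$. So suppose $k \geq 2$, and hence $\ell \geq 3$. With
$N = (n-2)!/(k!\,\ell!)$, we have
\[
\binom{n-2}{k} = \ell(\ell-1)N, \qquad
\binom{n-2}{k-2} = k(k-1)N, \qquad
\frac1n\binom nk = (n-1)N.
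\]

Let $\cA \subseteq \binom{[n]}{k}$ be an antichain. For $j = 0,1,2$, let $m_j$
count the $A \in \cA$ with $|A \cap \{1,n\}| = j$. Set $I = \{2,\ldots,n-1\}$,
which is isomorphic to $[n-2]$ as an ordered set. The sets counted by $m_0$ form an
antichain of $k$-subsets of $I$. Deleting $1$ and $n$ from the sets counted by
$m_2$ gives an antichain of $(k-2)$-subsets of $I$. As $k<n-2$, induction yields
\begin{align}
m_0 &\leq \frac{\ell(\ell-1)}{n-2}\,N, \label{eq:neither}\\
(k-2)\,m_2 &\leq (k-2)\,\frac{k(k-1)}{n-2}\,N. \label{eq:both}
\end{align}
(For $k=2$ the induction hypothesis does not apply to $m_2$, but then both sides
of \eqref{eq:both} are zero.)

Now let $B$ be a $(k-2)$-subset of $I$, and write
$I \setminus B = \{i_1 < \cdots < i_\ell\}$. Adjoining $B$ to each of the pairs
\[
\{1,i_1\} < \cdots < \{1,i_\ell\} < \{1,n\} < \{i_1,n\} < \cdots < \{i_\ell,n\}
\]
gives a chain $C_B$ in $\binom{[n]}{k}$, consisting of all the $k$-sets that
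contain $B$ and meet $\{1,n\}$. A $k$-set containing exactly one of $1$ and $n$
lies in $C_B$ for $k-1$ choices of $B$, and a $k$-set containing both lies in
$C_B$ for one choice of $B$. Each chain contains at most one member of $\cA$, so
\begin{equation} \label{eq:chains}
(k-1)\,m_1 + m_2 \leq \binom{n-2}{k-2} = k(k-1)N.
\end{equation}

Add \eqref{eq:both} to \eqref{eq:chains}, divide by $k-1$, and then add
\eqref{eq:neither}. The result is
\[
|\cA| = m_0+m_1+m_2 \leq \left(k + \frac{k(k-2) + \ell(\ell-1)}{n-2}\right) N.
\]
Because $2 \leq k \leq \ell-1$, the numerator is at most
$(\ell-1)(k-2) + \ell(\ell-1) = (\ell-1)(n-2)$. Hence
$|\cA| \leq (k+\ell-1)N = (n-1)N = \frac1n\binom nk$.
\end{proof}

Together, the two lemmas give the main theorem.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $n \geq 3$. If $v \in \RR^n$ has distinct coordinates, $v \cdot \one \neq 0$,
and $w \neq 0$, then $\pair(v,w) \leq 2\lfloor n/2 \rfloor (n-2)!$. Equality holds
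for some such $v$ and $w$.
\end{thm*}

\begin{proof}
If $w$ is a nonzero multiple of $\one$, then $\pair(v,w) = 0$ because
$v \cdot \one \neq 0$. For $w \notin \RR\one$ we show more generally that
\begin{equation} \label{eq:affine}
\pair_c(v,w) \leq 2\lfloor \tfrac n2 \rfloor (n-2)!
\end{equation}
for every $c \in \RR$ and every $v$ with distinct coordinates, whatever their sum.

If $n$ is odd, Lemmas~\ref{lem:reduction} and~\ref{lem:width} give, for some $0<k<n$,
\[
\pair_c(v,w) \leq k!\,(n-k)! \cdot \frac1n \binom nk = (n-1)!.
\]

If $n$ is even, we fix one coordinate, as in \cite[Proposition~1.7]{HMS}. Pick two
indices at which $w$ has different values, and let $j$ be a third index. Once
$\sigma(j)$ is chosen, the equation to be solved is
\[
\sum_{i \neq j} w_i v_{\sigma(i)} = c - w_j v_{\sigma(j)}.
\]
The remaining coordinates of $v$ are distinct and the remaining coordinates of $w$
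are not all equal. By \eqref{eq:affine} in the odd dimension $n-1$, there are at
most $(n-2)!$ solutions. Summing over the $n$ choices of $\sigma(j)$ gives
$\pair_c(v,w) \leq n(n-2)!$, which proves \eqref{eq:affine}.

For equality we use \cite[Example~1.4]{HMS}: take $v = (1,2,\ldots,n)$ and
$w = (n-2,n-2,-2,\ldots,-2)$. Every rearrangement $x$ of $v$ satisfies
$w \cdot x = n\bigl(x_1+x_2-(n+1)\bigr)$. There are $2\lfloor n/2 \rfloor$ ordered
pairs $(x_1,x_2)$ of distinct elements of $[n]$ with sum $n+1$, and each extends
to $(n-2)!$ rearrangements. Thus $\pair(v,w) = 2\lfloor n/2 \rfloor (n-2)!$.
\end{proof}

\subsection{Final remarks}
Parity enters Lemma~\ref{lem:width} only to exclude $k = n-k$ at every stage of
the induction. The hypothesis cannot simply be dropped, since
$W(4,2) = 2 > \frac14\binom42$.

The $k$-subsets of $[n]$ with a given sum form an antichain. For odd $n$ and
$0<k<n$, Lemma~\ref{lem:width} therefore recovers Pawlowski's estimate that every
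coefficient of the $q$-binomial $\binom nk_q$ is at most $\frac1n\binom nk$. His
paper also proves that estimate for even $n$ and $2<k<n-2$, as well as a bound on
$\pair(v,w)$ in terms of the multiplicities of the coordinates of $w$.
Theorem~\ref{thm:main} requires neither of these, and we have not reproved them.

\begin{thebibliography}{9}

\bibitem{HMS}
J.~Huang, D.~McKinnon, and M.~Satriano,
\emph{What fraction of an $S_n$-orbit can lie on a hyperplane?},
Linear Algebra Appl. \textbf{613} (2021), 1--23. Numbering as in arXiv:2001.09123.

\bibitem{KZ}
B.~Kong and J.~Zeng,
\emph{To cover a permutohedron},
arXiv:2509.13877.

\bibitem{Lin}
B.~Lindstr\"om,
\emph{A partition of $L(3,n)$ into saturated symmetric chains},
European J. Combin. \textbf{1} (1980), 61--63.

\bibitem{Lub}
D.~Lubell,
\emph{A short proof of Sperner's lemma},
J. Combin. Theory \textbf{1} (1966), 299.

\bibitem{Paw}
B.~Pawlowski,
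\emph{The fraction of an $S_n$-orbit on a hyperplane},
arXiv:2002.08535.

\bibitem{Sta}
R.~P. Stanley,
\emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property},
SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem{West}
D.~B. West,
\emph{A symmetric chain decomposition of $L(4,n)$},
European J. Combin. \textbf{1} (1980), 379--383.

\end{thebibliography}

\end{document}
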